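# A short proof that automorphisms of the $k$-curve graph are mapping classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-curve graph of a surface $S$ joins two curves when they intersect at most $k$ times. Agrawal, Aougab, Chandran, Loving, Oakley, Shapiro and Xiao proved that its automorphism group is the extended mapping class group when $|\chi(S)|\ge k+512$. We give a short proof that works for every $k$ as soon as $|\chi(S)|\ge 3$. Like theirs, it is a reduction to Ivanov's theorem on the ordinary curve graph. Our reduction uses only textbook facts about curves and Dehn twists.

## 1. Introduction

Let $S$ be a connected orientable surface of genus $g$ with $n$ punctures, and put $\xi=3g-3+n$. Boundary components, if any, are treated as punctures. A *curve* is an isotopy class of simple closed curves that bound neither a disc nor a once-punctured disc. We write $i(a,b)$ for geometric intersection number.

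The *$k$-curve graph* $\mathcal C_k(S)$ has the curves as vertices, and distinct curves $a,b$ are adjacent when $i(a,b)\le k$. The extended mapping class group $\mathrm{Mod}^\pm(S)$ acts on it.

### Previous results

The case $k=0$ is classical. See the introduction of [Lu] for the following statement.

**Theorem 0** (Ivanov [Iv], Korkmaz [Ko], Luo [Lu]). *If $\xi\ge2$ and $(g,n)\ne(1,2)$, then the natural map $\mathrm{Mod}^\pm(S)\to\mathrm{Aut}(\mathcal C_0(S))$ is surjective. It is also injective unless $(g,n)=(2,0)$, where the kernel is generated by the hyperelliptic involution.*

Margalit asked about general $k$ [Ma, Question 7.4]. The best previous result that I know of is due to Agrawal, Aougab, Chandran, Loving, Oakley, Shapiro and Xiao [A+, Theorem 1.1]: the natural map $\mathrm{Mod}^\pm(S)\to\mathrm{Aut}(\mathcal C_k(S))$ is an isomorphism if $|\chi(S)|\ge k+512$. They also state, omitting the proof, that this restriction is unnecessary for $k=1$.

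Their proof, the only one I know of, distinguishes the edges of $\mathcal C_k(S)$ by the diameters of their links and by the existence of "shortcut sets". It uses subsurface projections and Masur and Minsky's theorem that pseudo-Anosov orbits in the curve graph are unbounded [MM]. It also uses an intersection estimate of Aougab [Ao], which rests on a girth bound for graphs and is the source of the constant $512$.

### What is new

**Theorem 1.** *Let $\xi\ge2$ and $k\ge1$. Every automorphism of $\mathcal C_k(S)$ takes disjoint curves to disjoint curves.*

**Theorem 2.** *If $|\chi(S)|\ge3$, then the natural map $\mathrm{Mod}^\pm(S)\to\mathrm{Aut}(\mathcal C_k(S))$ is an isomorphism for every $k\ge0$. For the closed surface of genus two it is surjective, with kernel generated by the hyperelliptic involution.*

*Proof of Theorem 2 from Theorem 1.* If $|\chi(S)|\ge 3$, then $\xi=|\chi(S)|+g-1\ge2$ and $(g,n)\neq(1,2),(2,0)$. So Theorem 0 applies to every surface in the statement. Let $k\ge 1$ and $f\in\mathrm{Aut}(\mathcal C_k(S))$. Theorem 1, applied to $f$ and $f^{-1}$, shows that $f$ is an automorphism of $\mathcal C_0(S)$. Hence $f$ is induced by a mapping class. The kernel consists of the mapping classes that fix every curve, so it does not depend on $k$. ∎

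Theorem 2 contains [A+, Theorem 1.1]. The constant $3$ cannot be lowered, because each surface with $\chi=-2$ has a hyperelliptic involution that fixes every curve. We do not treat the separate results of [A+] on the systolic complex and the nonseparating $1$-curve graph.

The main new idea is a characterization of disjointness, proved in Section 3:

> For $k\ge4$, two curves are disjoint if and only if their common neighbours in $\mathcal C_k(S)$ contain a complete $\xi$-partite subgraph, not necessarily induced, with all parts infinite.

This settles $k\ge4$ at once. Sections 4 and 5 give short supplements for $k=2,3$ and for $k=1$.

The count behind this characterization is analogous to the bound $\xi$ on the rank of abelian subgroups of the mapping class group [BLM]. Bering, Conant and Gaster [BCG] bounded induced multipartite subgraphs of $\mathcal C_0(S)$ by a related count of disjoint subsurfaces. We use no result from these papers or from [A+].

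### Conventions

From now on $\xi\ge2$. Curves $a,b$ are *disjoint* if $i(a,b)=0$, which allows $a=b$. Otherwise they *cross*. A curve is disjoint from a set of curves if it is disjoint from every member, and it crosses the set otherwise. A *multicurve* is a set of pairwise disjoint curves.

We use geodesic representatives, the bigon criterion, the description of curves in a one-holed torus by slopes, and the following two facts. All can be found in [FM].

* Every multicurve extends to a maximal one, called a *pants decomposition*. The pants decompositions are exactly the multicurves with $\xi$ members. A curve disjoint from a pants decomposition belongs to it.
* The Dehn twist $T_a$ satisfies $i(T_a^r(b),b)=|r|\,i(a,b)^2$. It fixes each curve disjoint from $a$, and each curve crossing $a$ has an infinite orbit.

## 2. A finiteness lemma

It is well known that only finitely many curves have bounded intersection with a filling system of curves (compare [A+, Lemma 6.1]). We need the following form of this fact, and we prove it in full.

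**Lemma 3.** *Let $X$ be an infinite set of curves, and let $A$ be a set of curves with $i(a,x)\le k$ for all $a\in A$ and $x\in X$. Then some curve is disjoint from $A$ and crosses $X$.*

*Proof.* Fix a complete hyperbolic metric of finite area. For a finite set $B$ of curves, let $\Gamma_B$ be the union of their geodesic representatives. Let $F_B$ be a regular neighbourhood of $\Gamma_B$, together with all complementary discs and once-punctured discs. The components of $\partial F_B$ are essential and disjoint from $B$. We use two properties of $F_B$.

**(a)** A curve disjoint from $B$ can be drawn outside $F_B$. Indeed, it can be pushed off the neighbourhood of $\Gamma_B$, and it cannot lie in a disc or once-punctured disc.

**(b)** A curve $x$ that crosses $B$ but not $\partial F_B$ can be drawn inside $F_B$, meeting $\Gamma_B$ in at most $\sum_{b\in B}i(b,x)$ points. Indeed, start with a small generic push-off of its geodesic and remove innermost bigons with $\partial F_B$. This creates no intersections with $\Gamma_B$.

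*The case of finite $A$.* Suppose that no curve disjoint from $A$ crosses $X$. Then the members of $X$ that are disjoint from $A$ form a multicurve, so there are finitely many of them.

Any other $x\in X$ crosses $A$ but not $\partial F_A$. By (b), it can be drawn in $F_A$ so that $\Gamma_A$ cuts it into at most $k|A|$ arcs. Each region of $F_A$ cut along $\Gamma_A$ is a disc, a once-punctured disc or an annulus, and has exactly one boundary circle running along $\Gamma_A$. An embedded arc with both ends on that circle cuts off a disc. It is therefore homotopic, relative to its ends, to a path going at most once around the circle.

Thus $x$ is homotopic to a loop in the finite graph $\Gamma_A$ whose length is bounded independently of $x$. Such loops fall into finitely many homotopy classes. So $X$ is finite, a contradiction.

*Reduction to finite $A$.* Let $B_0$ be maximal among the multicurves contained in $A$. Let $\rho(B)$ denote the largest size of a multicurve disjoint from $B$. Among the finite sets $B$ with $B_0\subseteq B\subseteq A$, choose one that minimizes $\rho(B)$.

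Suppose that some $a\in A$ crosses a component $c$ of $\partial F_B$. A multicurve disjoint from $B\cup\{a\}$ does not contain $c$, and by (a), adding $c$ to it gives a larger multicurve disjoint from $B$. So $\rho(B\cup\{a\})<\rho(B)$, contrary to the choice of $B$.

Hence every $a\in A\setminus B$ crosses $B_0$ but not $\partial F_B$, and by (b) it can be drawn inside $F_B$. By (a), every curve disjoint from $B$ is then disjoint from $A$. Now apply the finite case to $B$. ∎

## 3. Recognizing disjointness, and the case $k\ge4$

Call a list of sets of curves *$k$-compatible* if $i(x,x')\le k$ whenever $x$ and $x'$ are taken from different entries of the list. Automorphisms of $\mathcal C_k(S)$ preserve this property.

**Proposition 4.** *If $A,X_1,\dots,X_\xi$ is $k$-compatible and every $X_j$ is infinite, then $A$ is a multicurve.*

*Proof.* We choose curves $y_1,\dots,y_\xi$ in turn, so that $y_j$ crosses $X_j$ and is disjoint from
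$$A\cup\{y_1,\dots,y_{j-1}\}\cup X_{j+1}\cup\dots\cup X_\xi .$$
The earlier curves $y_1,\dots,y_{j-1}$ were chosen disjoint from $X_j$. So each curve in the displayed set meets each curve in $X_j$ at most $k$ times, and Lemma 3 provides $y_j$.

The $y_j$ are pairwise disjoint. They are distinct, because $y_j$ crosses $X_j$ and the earlier ones do not. So they form a pants decomposition. Every curve of $A$ is disjoint from this decomposition, and therefore belongs to it. ∎

For the converse we twist the usual dual curves of a pants decomposition. Call a pants decomposition *tree-like* if each of its nonseparating curves has the same pair of pants on both sides. This notion is needed only for $k=2,3$.

**Lemma 5.** *For every pants decomposition $P$ there are infinite sets of curves $X_p$, one for each $p\in P$, such that the list $P,(X_p)_{p\in P}$ is $4$-compatible. If $P$ is tree-like, the list is $2$-compatible.*

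*Proof.* Divide $S$ into thin annuli around the curves of $P$ and pairs of pants. For each $p\in P$, draw one arc in each pair of pants $Y$ adjacent to $p$:

* If $Y$ lies on both sides of $p$, the arc joins the two boundary circles of $Y$ that face $p$.
* Otherwise the arc has both ends on the circle facing $p$, and it separates the other two holes of $Y$.

We can draw these arcs so that any two in $Y$ meet at most twice. To see this, view $Y$ as two convex hexagons glued along three alternate sides, the seams. For an arc of the first kind take a seam. For an arc of the second kind take the double of a straight segment from an unglued side to the opposite seam.

Join the one or two arcs belonging to $p$ across its annulus to obtain a simple closed curve $z_p$. It forms no bigon with $p$, so $i(z_p,p)\in\{1,2\}$. It is disjoint from the other curves of $P$.

For $p\ne q$ we have $i(z_p,z_q)\le 2m$, where $m\le2$ is the number of pairs of pants adjacent to both $p$ and $q$. If $m=2$, then $p$ is nonseparating and has different pairs of pants on its two sides. So $m\le1$ when $P$ is tree-like.

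Put $X_p=\{T_p^r(z_p):r\in\mathbb Z\}$, which is infinite. The twist $T_p$ fixes every curve of $P$, and every curve of $X_q$ for $q\neq p$. Therefore
$$i(T_p^r z_p,\,q)=i(z_p,q)\le 2\quad(q\in P),\qquad i(T_p^r z_p,\,T_q^t z_q)=i(z_p,z_q)\le 2m\quad(q\ne p).$$
This proves both assertions. ∎

Let $f$ be an automorphism of $\mathcal C_k(S)$. Applying Proposition 4 to the list $f(P),(f(X_p))_{p\in P}$ gives the following.

**Corollary 6.** *Let $P$ be a pants decomposition. If $k\ge4$, or if $k\ge2$ and $P$ is tree-like, then $f(P)$ is a pants decomposition.*

Any two disjoint curves lie in a common pants decomposition. This proves **Theorem 1 for $k\ge4$**. For the same reason, Proposition 4 and Lemma 5 give the characterization stated in the introduction.

## 4. The cases $k=2,3$

A maximal set of pairwise disjoint separating curves cuts $S$ into pairs of pants and one-holed tori. Indeed, any other piece contains a further curve that separates the piece, and hence separates $S$. Adding any one curve from the interior of each torus gives a tree-like pants decomposition.

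Let $f$ be an automorphism of $\mathcal C_k(S)$ with $k\ge 2$, and let $a,b$ be distinct disjoint curves. If both are separating, then they lie in a tree-like pants decomposition, and $f(a),f(b)$ are disjoint by Corollary 6.

So suppose that $a$ is nonseparating. The surface cut along $a$ is connected, so the two sides of $a$ can be joined by an arc meeting $b$ at most once. This gives a curve $z$ with $i(z,a)=1$ and $i(z,b)\le1$.

A neighbourhood of $a\cup z$ is a one-holed torus $W$. Choose a tree-like pants decomposition $P$ containing $\partial W$ and $a$, and put $X=\{T_a^r(z):r\in\mathbb Z\}$. Every curve of $X$ meets every curve of $P\cup\{b\}$ at most once. So Lemma 3, applied to the images under $f$, gives a curve $y$ that is disjoint from $f(P)\cup\{f(b)\}$ and crosses $f(X)$.

By Corollary 6, $f(P)$ is a pants decomposition, so $y\in f(P)$. For each $x\in X$, the set $(P\setminus\{a\})\cup\{x\}$ is also a tree-like pants decomposition. By Corollary 6 again, no curve of $f(P\setminus\{a\})$ crosses $f(X)$. Hence $y=f(a)$, and so $f(a)$ is disjoint from $f(b)$. ∎

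## 5. The case $k=1$

It suffices to show that every automorphism $f$ of $\mathcal C_1(S)$ takes pairs with intersection number $1$ to pairs with intersection number $1$. Applied to $f^{-1}$, this shows that $f$ takes disjoint pairs to disjoint pairs.

Suppose instead that $i(a,b)=1$ and that $f(a),f(b)$ are disjoint. Let $W$ be the one-holed torus neighbourhood of $a\cup b$, and let $s=\partial W$. Let $A$ consist of $a$ and all curves that can be drawn outside $W$, including $s$. Put
$$L=\{T_a^r(b):r\in\mathbb Z\}.$$
Since $i(T_a^rb,T_a^tb)=|r-t|$, the subgraph of $\mathcal C_1(S)$ induced on $L$ is a bi-infinite path.

For a set $B$ of curves, write $N(B)=\{c: i(c,u)\le1\text{ for all }u\in B\}$. We claim that
$$N(A)=\{a,s\}\cup L. \tag{1}$$
The inclusion $\supseteq$ is clear. Conversely, let $c\in N(A)$ with $c\neq s$. Since $s$ separates, $i(c,s)$ is even, and hence zero. If $c$ lay outside $W$, then some curve $d$ outside $W$ would cross it, and $T_d^2(c)\in A$ would meet $c$ at least twice. So $c$ lies in $W$. Give $a$ and $b$ the slopes $1/0$ and $0/1$. Since $i(c,a)\le1$, either $c=a$ or $c$ has integer slope, that is, $c\in L$. This proves (1).

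Applying $f$ to (1) gives
$$N(f(A))=\{f(a),f(s)\}\cup f(L). \tag{2}$$
By Lemma 3, some curve $y$ is disjoint from $f(A)$ and crosses $f(L)$. The twist $T_y$ fixes every curve of $f(A)$, including $f(a)$ and $f(s)$. By (2), it preserves the path $f(L)$. It has an infinite orbit on this path, so it acts as a nontrivial translation and fixes no vertex. Hence $y$ crosses every curve of $f(L)$. In particular $y$ crosses $f(b)$, and $y\notin f(L)$.

Since $y\in N(f(A))$, equation (2) leaves only $y=f(a)$ or $y=f(s)$. The first is excluded because $f(a)$ is disjoint from $f(b)$. Therefore

> $f(s)$ is disjoint from $f(a)$ and crosses $f(b)$.

Exchanging the roles of $a$ and $b$ changes neither $s$ nor our assumption, and it gives the opposite conclusion. This contradiction completes the proof of Theorem 1. ∎

## 6. A further consequence

For $k\ge 2$ the argument never uses the surjectivity of $f$, and Lemma 3 and Proposition 4 hold for any bound on intersection numbers. This gives a stronger statement with no extra work.

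**Corollary 7.** *Let $\xi\ge2$ and $(g,n)\ne(1,2)$. Let $f$ be an injective map from the set of curves on $S$ to itself. Suppose there is a constant $K$ such that $i(a,b)\le2$ implies $i(f(a),f(b))\le K$. Then $f$ is induced by a homeomorphism of $S$.*

*Proof.* The map $f$ takes infinite sets to infinite sets, and $2$-compatible lists to $K$-compatible lists. By Lemma 5 and Proposition 4, it takes tree-like pants decompositions to pants decompositions. The argument of Section 4, with Lemma 3 applied for the bound $K$, then shows that $f$ preserves disjointness. Shackleton [Sh, Theorem 1] proved that, for these surfaces, every injective simplicial self-map of the curve complex is induced by a homeomorphism. ∎
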